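\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Ham}{\mathcal H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{A short computation of the Brown measures of free circular and multiplicative Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $x_0$ be a self-adjoint and $u$ a unitary random variable, freely independent from the free circular Brownian motion $c_t$ and the free multiplicative Brownian motion $b_t$. Ho and Zhong computed the Brown measures of $x_0+c_t$ and $ub_t$, extending work of Driver, Hall and Kemp. We give a short, self-contained proof of their two theorems, including the supports, the densities and their bounds, the push-forward properties and uniqueness.

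In the multiplicative case we regularize the determinant with two parameters, taking $S=\tau[\log(Ag^*g-g-g^*+B)]$ where $g$ is a rotation of $ub_t$. The Hamilton--Jacobi equation becomes
\[\partial_tS=(AB-1)\,\partial_AS\,\partial_BS,\]
and its characteristics can be written down and checked directly. An operator inequality then removes the regularization. No study of blow-up times, of surjectivity, or of regularity at the boundary is needed.

In logarithmic coordinates, the resulting potential is given by the additive formula, with the law of $x_0$ replaced by the periodic lift of the law of $u$. One computation of a Laplacian therefore finishes both cases.
\end{abstract}

\tableofcontents

\section{Introduction}

Ginibre \cite{Ginibre} showed that the eigenvalues of a large matrix with independent complex Gaussian entries, suitably normalized, spread uniformly over a disk. The large-$N$ limit of this matrix is a circular operator, which is not normal and has no spectral measure. For a general element $x$ of a $W^*$-probability space $(\mathcal A,\tau)$, the substitute is the Brown measure \cite{Brown}. It is $1/(4\pi)$ times the Laplacian of the logarithmic potential
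\begin{equation}\label{potential}
L_x(\lambda)=\lim_{\varepsilon\downarrow0}\tau[\log(|x-\lambda|^2+\varepsilon)],\qquad\lambda\in\C,
\end{equation}
where $|m|^2=m^*m$. The usual obstacle to computing it is that this limit is singular.

Ho and Zhong \cite{HZ} found the Brown measures of the free circular Brownian motion with a self-adjoint initial condition and of the free multiplicative Brownian motion with a unitary one. In this article we reprove their two main theorems. The statements are theirs, and our contribution is the proof. From free probability it uses only Brown's theorem and the basic rules of free It\^o calculus. The two theorems also refer to the laws of a self-adjoint and a unitary Brownian motion, found by Biane \cite{Biane} and Zhong \cite{Zhong15}. We state those results in Section \ref{sec:conv} and include a short proof in the Appendix.

\subsection{Additive Case}

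Let $x_0$ be self-adjoint with law $\mu$. Let $c_t$ and $s_t$ be circular and semicircular variables of variance $t>0$, freely independent from $x_0$. The Brown measure of $x_0+c_t$ was studied by Biane and Lehner \cite{BL}, and by a theorem of \'Sniady \cite{Sniady} it is the limiting eigenvalue distribution of the corresponding deformed Ginibre ensemble. Put
\[
v_t(a)=\inf\Big\{y>0:\int_\R\frac{d\mu(x)}{(a-x)^2+y^2}\le\frac1t\Big\},\qquad
H_t(z)=z+t\int_\R\frac{d\mu(x)}{z-x},
\]
and $\psi_t(a)=H_t(a+iv_t(a))$, which is a real number.

\begin{theorem}[{\cite[Theorem 1.1]{HZ}}]\label{thm:add}
Let $\rho_t$ be the Brown measure of $x_0+c_t$.
\begin{enumerate}
\item The support of $\rho_t$ is the closure of the open set $\Lambda_t=\{a+ib:|b|<v_t(a)\}$.
\item The measure $\rho_t$ is absolutely continuous. Its density at $a+ib\in\Lambda_t$ does not depend on $b$ and equals
\[
w_t(a)=\frac{\psi_t'(a)}{2\pi t}=\frac1{\pi t}\Big(1-\frac t2\frac d{da}\int_\R\frac{x\,d\mu(x)}{(a-x)^2+v_t(a)^2}\Big).
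\]
This function is real analytic and $0<w_t\le1/(\pi t)$. The upper bound is strict unless $x_0$ is a scalar.
\item The map $\Psi_t(a+ib)=\psi_t(a)$ pushes $\rho_t$ forward to the law of $x_0+s_t$.
\item No other measure on $\overline{\Lambda_t}$ has a density depending only on $a$ and is pushed forward by $\Psi_t$ to that law.
\end{enumerate}
\end{theorem}

The proof in \cite{HZ} uses a PDE that had appeared in the physics literature \cite{Burda}. There are also proofs by subordination. Zhong \cite{Zhong21} computed the potential and the density for an arbitrary initial condition, and Belinschi, Yin and Zhong \cite{BYZ} proved absolute continuity and the bound $1/(\pi t)$ in that generality. See \cite{BCC} for an earlier random matrix approach with a normal initial condition, and \cite{Kargin} for a variational formula for the potential of a matrix-valued semicircular element. The additive case was already the easier one. Our treatment of it is a streamlined form of that in \cite{HZ}, arranged so that it can be reused in the multiplicative case.

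\subsection{Multiplicative Case}

Let $b_t$ and $u_t$ be the free multiplicative and the free unitary Brownian motion, and let $u$ be a unitary with law $\mu$, freely independent from them. Driver, Hall and Kemp \cite{DHK} computed the Brown measure of $b_t$, and Ho and Zhong that of $ub_t$. Brailovskaya, Cook, Kemp and Parraud \cite{BCKP} have since proved that these measures are the limiting eigenvalue distributions of Brownian motions on $GL(N,\C)$. Put
\begin{align*}
r_t(\theta)&=\sup\Big\{0<r<1:\frac{r^2-1}{2\log r}\int_\T\frac{d\mu(\xi)}{|\xi-re^{i\theta}|^2}<\frac1t\Big\},\\
\Phi_t(z)&=z\exp\Big(\frac t2\int_\T\frac{\xi+z}{\xi-z}\,d\mu(\xi)\Big).
\end{align*}

\begin{theorem}[{\cite[Theorem 1.2]{HZ}}]\label{thm:mult}
Let $\mu_t$ be the Brown measure of $ub_t$.
\begin{enumerate}
\item The support of $\mu_t$ is the closure of the open set $\Delta_t=\{re^{i\theta}:r_t(\theta)<r<1/r_t(\theta)\}$.
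\item The measure $\mu_t$ is absolutely continuous and invariant under $z\mapsto1/\bar z$. Its density at $re^{i\theta}\in\Delta_t$ is $w_t(\theta)/r^2$, where
\[
w_t(\theta)=\frac1{2\pi t}\frac d{d\theta}\arg\Phi_t\big(r_t(\theta)e^{i\theta}\big).
\]
This function is real analytic and $0<w_t<1/(\pi t)$.
\item For $\lambda\in\supp\mu_t$ with argument $\theta$, the point $\lambda_\theta=r_t(\theta)e^{i\theta}$ is the only point of $\partial(\supp\mu_t)$ in the closed unit disk with that argument. The map $\Gamma_t(\lambda)=\Phi_t(\lambda_\theta)$ pushes $\mu_t$ forward to the law of $uu_t$.
\item No other measure on $\overline{\Delta_t}$ has a density of the form $f(\theta)/r^2$ and is pushed forward by $\Gamma_t$ to that law.
\end{enumerate}
\end{theorem}

The proofs in \cite{DHK,HZ} derive a Hamilton--Jacobi equation for the regularized potential and follow its characteristics up to the time at which they blow up. They then show that the blow-up time is monotone in the initial data, that the endpoints of the characteristics cover $\Delta_t$, and that the solution, as a function of $(t,\lambda,\sqrt\varepsilon)$, extends analytically across $\varepsilon=0$. Hall and Ho \cite{HH} obtained a more general theorem from a different PDE, in which a covariance parameter varies, and whose derivation requires a factorization theorem for the process. The paper \cite{Lima} computes the Brown measures of free random walks that approximate $b_t$ and proves that they converge to the Brown measure of $b_t$.

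We keep the PDE method of \cite{DHK} and make three changes.
\begin{enumerate}
\item We use the coefficients of $g^*g$ and of $1$ in the regularized square as independent variables. The equation becomes symmetric, and the characteristics we need are given by the formula \eqref{curve}.
\item We use these characteristics only before they blow up. The value of the potential is recovered from an operator inequality, and derivatives are taken only afterwards, in an explicit formula. The three steps listed above then become unnecessary.
\item We lift the law of $u$ to a periodic measure on $\R$. The geometry of $\Delta_t$ and the properties of $w_t$ are then covered by the additive computation. Anshelevich and Arizmendi \cite{AA} made a related use of the exponential map for free convolutions.
\end{enumerate}
Three short arguments are taken from \cite{DHK,HZ} and reproved here: the power series derivation of the PDE, the estimate for $\psi_t'$, and the use of the push-forward to show that there is no mass outside the open domain.

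Section \ref{sec:prelim} sets up notation that covers both cases. Section \ref{sec:add} proves Theorem \ref{thm:add}, with the lemmas stated in a form that also serves Section \ref{sec:mult}, where Theorem \ref{thm:mult} is proved.

\section{Preliminaries}\label{sec:prelim}

\subsection{Free Brownian Motions}

Throughout, $\mathcal A$ is a von Neumann algebra with a faithful normal tracial state $\tau$. We write $s_t$ for a free semicircular Brownian motion, and $c_t=(s_t+is_t')/\sqrt2$, where $s_t'$ is a free copy of $s_t$. The processes $b_t$ and $u_t$ of \cite{BianeBM} solve
\[
db_t=b_t\,dc_t,\qquad du_t=iu_t\,ds_t-\tfrac12u_t\,dt,\qquad b_0=u_0=1.
\]
All these processes are norm continuous. The two theorems involve only $*$-distributions, so we may assume that $x_0$ and $u$ are free from the whole driving process and belong to the time-zero algebra of the filtration.

We use the free It\^o product rule \cite[Theorem 4.1.2]{BS}. It states that $d(XY)=dX\,Y+X\,dY+dX\,dY$, where for adapted $f$
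\[
dc\,f\,dc^*=dc^*f\,dc=ds\,f\,ds=\tau(f)\,dt,\qquad dc\,f\,dc=dc^*f\,dc^*=0,
\]
and a product of $dt$ with any differential is zero. Stochastic integrals have trace zero.

\subsection{Free Additive and Multiplicative Convolution}\label{sec:conv}

In each case we define a measure $\nu$ on $\R$, an interval $J$, and two functions of $z=a+iy$ in the upper half plane $\C^+$.

In the \emph{additive case}, $\nu=\mu$ is the law of $x_0$, $J=\R$, and
\[
\varphi(a,y)=\int_J\log\big((a-x)^2+y^2\big)\,d\nu(x),\qquad G(z)=\int_J\frac{d\nu(x)}{z-x}.
\]

In the \emph{multiplicative case}, $J=[0,2\pi)$, and $\nu$ is the $2\pi$-periodic measure on $\R$ whose restriction to $J$ is carried to the law $\mu$ of $u$ by $x\mapsto e^{ix}$. We set
\[
\varphi(a,y)=\int_J\log\big(2\cosh y-2\cos(a-x)\big)\,d\nu(x),\qquad G(z)=\frac12\int_J\cot\frac{z-x}2\,d\nu(x).
\]

In both cases $\partial_a\varphi-i\partial_y\varphi=2G$. Because $\frac12\cot\frac z2=\lim_N\sum_{|n|\le N}(z-2\pi n)^{-1}$, we also have in both cases
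\begin{gather}
G(z)-G(z')=(z'-z)\int_\R\frac{d\nu(x)}{(z-x)(z'-x)},\label{diff}\\
\tfrac12\partial_y\varphi=-\im G=y\,I(a,y),\qquad\text{where}\quad I(a,y)=\int_\R\frac{d\nu(x)}{(a-x)^2+y^2}.\label{imG}
\end{gather}

Fix $t>0$. Extending the notation of Theorem \ref{thm:add} to both cases, let
\[
v_t(a)=\inf\{y>0:I(a,y)\le1/t\},\qquad V_t=\{a:v_t(a)>0\},\qquad\Lambda_t=\{(a,b):|b|<v_t(a)\}.
\]
The function $I$ is real analytic on $\C^+$, has $\partial_yI<0$, and tends to $0$ as $y\to\infty$. Hence $v_t$ is finite, and
\begin{equation}\label{sign}
1-tI(a,y)\ \text{ has the same sign as }\ y-v_t(a),\qquad y>0.
\end{equation}
It follows that $v_t$ is continuous. On $V_t$ we have $I(a,v_t(a))=1/t$, so $v_t$ is real analytic there by the implicit function theorem. The set $\Lambda_t$ is open, and
\begin{equation}\label{closure}
\overline{\Lambda_t}=\{a\in\overline{V_t},\ |b|\le v_t(a)\},\qquad
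\partial\overline{\Lambda_t}=\overline{\Lambda_t}\setminus\Lambda_t=\{a\in\overline{V_t},\ |b|=v_t(a)\}.
\end{equation}
The last set lies in the graphs of $\pm v_t$ and has zero area.

If $v_t(a)=0$, then $\int_\R(a-x)^{-2}d\nu(x)\le1/t$ by monotone convergence, so the integral defining $G(a)$ converges absolutely. We can therefore define, for every $a\in\R$,
\[
\psi_t(a)=H_t(a+iv_t(a)),\qquad\text{where}\quad H_t(z)=z+tG(z).
\]
By \eqref{imG}, $\im H_t=y(1-tI)$ on $\C^+$, so $\psi_t$ is real. In the multiplicative case $v_t$ and $G$ are $2\pi$-periodic, and $\psi_t(a+2\pi)=\psi_t(a)+2\pi$.

Let $\nu_t$ be the law of $x_0+s_t$ in the additive case, and the periodic lift of the law of $uu_t$ in the multiplicative case.

\begin{theorem}[Biane \cite{Biane}, Zhong \cite{Zhong15}]\label{thm:law}
In both cases, $\psi_t$ is an increasing homeomorphism of $\R$, and $\nu_t$ is absolutely continuous, with density $v_t(a)/(\pi t)$ at the point $\psi_t(a)$.
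\end{theorem}

The same two results are used in \cite{HZ}. The Appendix proves them in the present notation.

\subsection{The Brown Measure}

Brown's theorem \cite{Brown}, \cite[Chapter 11]{MS} states that for each $x\in\mathcal A$ the function $L_x$ in \eqref{potential} is subharmonic, and that the distribution $\frac1{4\pi}\Delta L_x$ is a probability measure on $\C$. This is the Brown measure of $x$.

We will use three elementary properties of the trace. The function $Q\mapsto\tau[\log Q]$ on positive invertible operators is increasing. Its derivative in a self-adjoint direction $Q'$ is $\tau[Q'Q^{-1}]$. Finally, $m^*m$ and $mm^*$ have the same law for every $m\in\mathcal A$.

\section{Free Circular Brownian Motion}\label{sec:add}

\subsection{The Hamilton--Jacobi Equation}

The first lemma gives the PDE in both cases. Its proof is the power series argument of \cite{DHK,HZ}.

\begin{lemma}\label{lem:ito}
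Suppose that $dm_t=f_t\,dc_t$, where $m_t$ and $f_t$ are adapted and norm continuous. Then for $\varepsilon>0$,
\[
\frac d{dt}\tau[\log(m_t^*m_t+\varepsilon)]=\varepsilon\,\tau[(m_t^*m_t+\varepsilon)^{-1}]\;\tau[f_tf_t^*(m_tm_t^*+\varepsilon)^{-1}].
\]
\end{lemma}

\begin{proof}
Drop the subscript $t$, and put $Y=m^*m$ and $Z=mm^*$, so that $mY^jm^*=Z^{j+1}$. The It\^o rules give $dY=m^*f\,dc+dc^*f^*m+\tau[ff^*]\,dt$, and hence
\[
\tau[Y^i\,dY\,Y^j\,dY]=\big(\tau[Y^j]\,\tau[ff^*Z^{i+1}]+\tau[Y^i]\,\tau[ff^*Z^{j+1}]\big)\,dt.
\]
By the product rule, for $n\ge1$,
\[
d\tau[Y^n]=n\,\tau[Y^{n-1}dY]+\frac n2\sum_{i+j=n-2}\tau[Y^i\,dY\,Y^j\,dY]=n\sum_{i+j=n-1}\tau[Y^i]\,\tau[ff^*Z^j]\,dt.
\]
Multiply by $(-1)^{n-1}/(n\varepsilon^n)$, integrate over $[0,t]$, and sum over $n$. This proves the integrated form of the identity for $\varepsilon>\sup_{s\le t}\|m_s\|^2$. Both sides of the integrated identity are holomorphic in $\re\varepsilon>0$, so it holds for all $\varepsilon>0$. Its integrand is continuous in time, and the lemma follows by differentiating.
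\end{proof}

The second lemma is the classical method of characteristics \cite[Section 3.2]{Evans}.

\begin{lemma}\label{lem:char}
Let $D\subset\R^n$ be open, and let $\Ham(x,p)$ be smooth on $D\times\R^n$ and homogeneous of degree two in $p$. Suppose that $S(s,x)$ and its $x$-derivatives of order at most two are continuous on $[0,t]\times D$, and that $\partial_sS=\Ham(x,\nabla S)$. Let $(x(s),p(s))$, $0\le s\le t$, be a curve in $D\times\R^n$ with
\[
\dot x=-\Ham_p(x,p),\qquad\dot p=\Ham_x(x,p),\qquad p(0)=\nabla S(0,x(0)).
\]
Then $S(t,x(t))=S(0,x(0))-t\,\Ham(x(0),p(0))$.
\end{lemma}

\begin{proof}
Differentiating the integrated PDE in $x$ shows that $\nabla S$ is of class $C^1$, with $\partial_s\nabla S=\Ham_x(x,\nabla S)+\nabla^2S\,\Ham_p(x,\nabla S)$. Thus $P(s)=\nabla S(s,x(s))$ satisfies
\[
\dot P-\dot p=\big(\Ham_x(x,P)-\Ham_x(x,p)\big)+\nabla^2S\,\big(\Ham_p(x,P)-\Ham_p(x,p)\big).
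\]
The right side is bounded by a constant times $|P-p|$ on $[0,t]$, so $P=p$ by Gr\"onwall's inequality. Consequently $\frac d{ds}S(s,x(s))=\Ham-p\cdot\Ham_p=-\Ham$. Finally, $\Ham$ is constant along the curve, since $\Ham_x\cdot\dot x+\Ham_p\cdot\dot p=0$.
\end{proof}

In both applications below, the $x$-derivatives of $S$ are traces of polynomials in a norm-continuous process, its adjoint and a bounded inverse. The continuity hypothesis is therefore satisfied.

\subsection{Solving the Differential Equation}

The following notation is used in both cases. For $(a,b)\in\Lambda_t$, let
\begin{equation}\label{U}
U_t(a,b)=\varphi(a,v_t(a))+\frac{b^2-v_t(a)^2}t.
\end{equation}
Given such a point $(a,b)$ and a number $y>v_t(a)$, put
\begin{equation}\label{param}
\gamma=\frac by,\qquad k=y\,I(a,y),\qquad y_s=y-sk\quad(0\le s\le t).
\end{equation}
Then $|\gamma|<1$, and $y_s\ge y_t>0$ by \eqref{sign}. As $y\downarrow v_t(a)$ we have $k\to v_t(a)/t$, and so
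\begin{equation}\label{limit}
y_t\to0,\qquad\varphi(a,y)-t(1-\gamma^2)k^2\to U_t(a,b).
\end{equation}

\begin{proposition}\label{prop:addpot}
In the additive case, $L_{x_0+c_t}(a+ib)=U_t(a,b)$ for $(a,b)\in\Lambda_t$.
\end{proposition}

\begin{proof}
For $\eta>0$ let $S(s,\eta)=\tau[\log(|x_0+c_s-a-ib|^2+\eta^2)]$. Lemma \ref{lem:ito} with $f=1$ gives $\partial_sS=\frac14(\partial_\eta S)^2$, so $\Ham=p^2/4$. The curve
\[
\eta(s)=\sqrt{1-\gamma^2}\,y_s>0,\qquad p(s)=2\sqrt{1-\gamma^2}\,k
\]
satisfies $\dot\eta=-p/2$ and $\dot p=0$. Since $b^2+\eta(0)^2=y^2$, we have $S(0,\eta(0))=\varphi(a,y)$ and $\partial_\eta S(0,\eta(0))=2\eta(0)I(a,y)=p(0)$. By Lemma \ref{lem:char},
\[
S\big(t,\sqrt{1-\gamma^2}\,y_t\big)=\varphi(a,y)-t(1-\gamma^2)k^2.
\]
Let $y\downarrow v_t(a)$ and use \eqref{limit}.
\end{proof}

\subsection{Computation of the Laplacian}

The two propositions of this subsection hold in both cases. For $a\in V_t$ put $w_t(a)=\psi_t'(a)/(2\pi t)$. This function is real analytic, because $v_t$ is.

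\begin{proposition}\label{prop:lap}
The function $U_t$ is real analytic on $\Lambda_t$, and $\frac1{4\pi}(\partial_a^2+\partial_b^2)U_t=w_t(a)$. Moreover $0<w_t\le1/(\pi t)$, and the upper bound is strict unless $\nu$ is a point mass.
\end{proposition}

\begin{proof}
Let $a\in V_t$ and $z=a+iv_t(a)$. By \eqref{imG}, $\partial_y\varphi=2v_t(a)/t$ at $z$. The terms containing $v_t'$ therefore cancel when we differentiate \eqref{U}, and
\[
\partial_aU_t=\partial_a\varphi(a,y)\big|_{y=v_t(a)}=2\re G(z)=\frac2t\big(\psi_t(a)-a\big),\qquad\partial_bU_t=\frac{2b}t.
\]
Hence $(\partial_a^2+\partial_b^2)U_t=2\psi_t'(a)/t$.

For the bounds we argue as in \cite{HZ}. By \eqref{diff},
\[
H_t'(z)=1-\zeta,\qquad\text{where}\quad\zeta=t\int_\R\frac{d\nu(x)}{(z-x)^2},\qquad|\zeta|\le tI(a,v_t(a))=1.
\]
Since $z$ is not real, $\re\,(z-x)^{-2}<|z-x|^{-2}$ for all $x$, and so $\zeta\ne1$. The chain rule gives $\psi_t'/(1-\zeta)=1+iv_t'$. Taking real parts, we get
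\[
\psi_t'(a)\Big(\frac12+\frac{1-|\zeta|^2}{2|1-\zeta|^2}\Big)=1.
\]
Thus $0<\psi_t'(a)\le2$, with equality only if $|\zeta|=1$. In that event $(z-x)^{-2}$ has the same argument for $\nu$-almost every $x$. As $\arg(z-x)$ is a strictly monotone function of $x$ with values in $(0,\pi)$, this forces $\nu$ to be a point mass.
\end{proof}

\begin{proposition}\label{prop:mass}
Let $f\ge0$ be a Borel function on $\R$. The identity
\begin{equation}\label{strip}
\iint_{\Lambda_t\cap(E\times\R)}f(a)\,da\,db=\nu_t(\psi_t(E))
\end{equation}
holds for all Borel sets $E\subset J$ if and only if $f=w_t$ almost everywhere on $V_t\cap J$. In particular, $w_t(a)\,da\,db$ has total mass one on $\Lambda_t\cap(J\times\R)$.
\end{proposition}

\begin{proof}
The left side of \eqref{strip} is $\int_{E\cap V_t}2v_tf\,da$. By Theorem \ref{thm:law}, the density of $\nu_t$ vanishes outside $\psi_t(V_t)$. Changing variables on $V_t$, we find that the right side is
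\[
\int_{E\cap V_t}\frac{v_t}{\pi t}\,\psi_t'\,da=\int_{E\cap V_t}2v_tw_t\,da.
\]
This proves the equivalence. For the last assertion take $E=J$. The set $\psi_t(J)$ is $\R$ in the additive case and a half-open interval of length $2\pi$ in the multiplicative case, so $\nu_t(\psi_t(J))=1$.
\end{proof}

\subsection{The Brown measure of $x_0+c_t$}

\begin{proof}[Proof of Theorem \ref{thm:add}]
By Propositions \ref{prop:addpot} and \ref{prop:lap}, the restriction of $\rho_t$ to the open set $\Lambda_t$ is $w_t(a)\,da\,db$. This restriction has mass one by Proposition \ref{prop:mass}. Since $\rho_t$ is a probability measure, it has no mass elsewhere. Points 1 and 2 now follow from Proposition \ref{prop:lap}. The second expression for $w_t$ comes from $I(a,v_t(a))=1/t$, which gives
\[
\psi_t(a)=a+t\int_\R\frac{(a-x)\,d\mu(x)}{(a-x)^2+v_t(a)^2}=2a-t\int_\R\frac{x\,d\mu(x)}{(a-x)^2+v_t(a)^2}.
\]

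Next, $\psi_t$ is a homeomorphism and $\overline{\Lambda_t}\setminus\Lambda_t$ has zero area. Hence \eqref{strip} holds for all $E$ exactly when $\Psi_t$ pushes the measure $f(a)\,da\,db$ on $\overline{\Lambda_t}$ forward to $\nu_t$. Points 3 and 4 are therefore the two directions of Proposition \ref{prop:mass}.
\end{proof}

\section{Free Multiplicative Brownian Motion}\label{sec:mult}

We now use the multiplicative case of the notation in Section \ref{sec:conv}. We write $\lambda=e^{\rho+i\theta}$, and $(\theta,\rho)$ takes the place of $(a,b)$. It remains to prove the analogue of Proposition \ref{prop:addpot}.

\subsection{The Differential Equation}

Fix $\theta$ and put $g_t=e^{-i\theta}ub_t$, so that $dg_t=g_t\,dc_t$. On the open set $D=\{(A,B):A>0,\ AB>1\}$ define
\[
Q=A\,g_t^*g_t-g_t-g_t^*+B,\qquad S(t,A,B)=\tau[\log Q].
\]
The operator $Q$ is positive and invertible, because $AQ=|Ag_t-1|^2+(AB-1)$.

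\begin{proposition}\label{prop:pde}
The function $S$ satisfies
\begin{equation}\label{pde}
\partial_tS=(AB-1)\,\partial_AS\,\partial_BS,\qquad S(0,A,B)=\int_J\log\big(A+B-2\cos(\theta-x)\big)\,d\nu(x).
\end{equation}
\end{proposition}

\begin{proof}
Let $m=Ag_t-1$, $\varepsilon=AB-1$ and $\widetilde Q=A\,g_tg_t^*-g_t-g_t^*+B$. Then $m^*m+\varepsilon=AQ$ and $mm^*+\varepsilon=A\widetilde Q$, so we also have $S=\tau[\log\widetilde Q]$. Differentiating the two expressions for $S$ gives
\[
\partial_BS=\tau[Q^{-1}],\qquad\partial_AS=\tau[g_tg_t^*\widetilde Q^{-1}].
\]
By Lemma \ref{lem:ito} with $f=Ag_t$, $\partial_tS$ is $\varepsilon$ times the product of these two traces. The initial condition holds because $g_0=e^{-i\theta}u$ is unitary.
\end{proof}

\subsection{Solving the ODEs}

\begin{theorem}\label{thm:multpot}
For $(\theta,\rho)\in\Lambda_t$, we have $L_{ub_t}(e^{\rho+i\theta})=\rho+U_t(\theta,\rho)$.
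\end{theorem}

\begin{proof}
The Hamiltonian of \eqref{pde} is $\Ham=(AB-1)pq$, where $p$ and $q$ are the momenta of $A$ and $B$. The equations in Lemma \ref{lem:char} are
\begin{equation}\label{odes}
\dot A=-(AB-1)q,\qquad\dot B=-(AB-1)p,\qquad\dot p=Bpq,\qquad\dot q=Apq.
\end{equation}
Take $y>v_t(\theta)$, and let $\gamma=\rho/y$, $k=yI(\theta,y)$ and $y_s=y-sk$, as in \eqref{param}. For $0\le s\le t$ put
\begin{equation}\label{curve}
\begin{aligned}
A&=e^{-\gamma ks}(\cosh y_s-\gamma\sinh y_s),&\qquad p&=\frac{k\,e^{\gamma ks}}{\sinh y_s},\\
B&=e^{\gamma ks}(\cosh y_s+\gamma\sinh y_s),&\qquad q&=\frac{k\,e^{-\gamma ks}}{\sinh y_s}.
\end{aligned}
\end{equation}
Then $A>0$ and $AB-1=(1-\gamma^2)\sinh^2y_s>0$. So the curve stays in $D$, and $\Ham=(1-\gamma^2)k^2$ along it. Since $\dot y_s=-k$,
\[
\dot A=-k(1-\gamma^2)e^{-\gamma ks}\sinh y_s=-(AB-1)q,\qquad\frac{\dot p}p=\gamma k+k\coth y_s=Bq.
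\]
The other two equations in \eqref{odes} follow on replacing $\gamma$ by $-\gamma$. At $s=0$ we have $A+B=2\cosh y$. By \eqref{pde} and \eqref{imG}, at this point
\[
S=\varphi(\theta,y),\qquad\partial_AS=\partial_BS=\frac{\partial_y\varphi(\theta,y)}{2\sinh y}=\frac k{\sinh y}=p(0)=q(0).
\]
Lemma \ref{lem:char} therefore applies, and gives
\begin{equation}\label{value}
S(t,A(t),B(t))=\varphi(\theta,y)-t(1-\gamma^2)k^2.
\end{equation}

We now remove the regularization. Since $\gamma kt=\rho-\gamma y_t$, the endpoint of the curve is $A(t)=\alpha e^{-\rho}$, $B(t)=\beta e^{\rho}$, where
\[
\alpha=\frac{\cosh y_t-\gamma\sinh y_t}{e^{-\gamma y_t}},\qquad\beta=\frac{\cosh y_t+\gamma\sinh y_t}{e^{\gamma y_t}}.
\]
The strictly convex function $\gamma\mapsto e^{\pm\gamma y_t}$ lies below its chord on $(-1,1)$, and that chord is $\cosh y_t\pm\gamma\sinh y_t$. Hence $\alpha>1$ and $\beta>1$. With $\lambda=e^{\rho+i\theta}$, we have at the endpoint
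\[
e^\rho Q=|ub_t-\lambda|^2+(\alpha-1)\,g_t^*g_t+(\beta-1)e^{2\rho}.
\]
Put $\varepsilon_1=(\beta-1)e^{2\rho}>0$ and $\varepsilon_2=\varepsilon_1+(\alpha-1)\|g_t\|^2$. Monotonicity of $\tau[\log(\cdot)]$ yields
\[
\tau[\log(|ub_t-\lambda|^2+\varepsilon_1)]\le\rho+S(t,A(t),B(t))\le\tau[\log(|ub_t-\lambda|^2+\varepsilon_2)].
\]
Let $y\downarrow v_t(\theta)$, keeping $t$ and $\lambda$ fixed. Then $y_t\to0$, so $\alpha,\beta\to1$ and $\varepsilon_1,\varepsilon_2\to0$. The two outer terms tend to $L_{ub_t}(\lambda)$ by definition. The middle term tends to $\rho+U_t(\theta,\rho)$ by \eqref{value} and \eqref{limit}.
\end{proof}

\begin{remark}
The substitution $A=1/|\lambda|$, $B=(|\lambda|^2+\varepsilon)/|\lambda|$ turns $|\lambda|Q$ into $|ub_t-\lambda|^2+\varepsilon$. So \eqref{pde} is the equation of \cite{DHK,HZ} in other coordinates, and $A+B$ at time zero is the quantity called $\delta$ in those papers. To find \eqref{curve}, note that $\Ham$ and $K=Ap-Bq$ are constants of motion. The pair $(A,1/p)$ then solves the constant-coefficient linear system $\dot A=-\Ham/p$, $\frac d{ds}(1/p)=K/p-A$, and there is a similar system for $(B,1/q)$.
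\end{remark}

\subsection{The Brown measure of $ub_t$ and its connection to $uu_t$}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
We first translate the notation. If $r=e^{-y}<1$, then $|e^{ix}-re^{i\theta}|^2=r(2\cosh y-2\cos(\theta-x))$, and so by \eqref{imG}
\[
\frac{r^2-1}{2\log r}\int_\T\frac{d\mu(\xi)}{|\xi-re^{i\theta}|^2}=\frac{\partial_y\varphi(\theta,y)}{2y}=I(\theta,y).
\]
Also $(e^{ix}+e^{iz})/(e^{ix}-e^{iz})=i\cot\frac{z-x}2$, whence $\Phi_t(e^{iz})=e^{iH_t(z)}$. Together with \eqref{sign}, these identities give
\begin{equation}\label{dict}
r_t(\theta)=e^{-v_t(\theta)},\qquad\Phi_t\big(r_t(\theta)e^{i\theta}\big)=e^{i\psi_t(\theta)}.
\end{equation}
Thus the function $w_t$ in the theorem is the one in Proposition \ref{prop:lap}, and $\Delta_t$ is the image of $\Lambda_t$ under $(\theta,\rho)\mapsto e^{\rho+i\theta}$. Since $v_t$ is continuous and periodic, $0\notin\overline{\Delta_t}$. So \eqref{closure} also describes $\overline{\Delta_t}$ and its boundary.

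In the coordinates $(\theta,\rho)$ the Laplacian is $r^{-2}(\partial_\theta^2+\partial_\rho^2)$, and the area element is $r^2\,d\theta\,d\rho$. By Theorem \ref{thm:multpot} and Proposition \ref{prop:lap}, the restriction of $\mu_t$ to $\Delta_t$ has density $w_t(\theta)/r^2$. Equivalently, it equals $w_t(\theta)\,d\theta\,d\rho$. It has mass one by Proposition \ref{prop:mass}, so it is all of $\mu_t$. This measure is invariant under $\rho\mapsto-\rho$, which is the map $z\mapsto1/\bar z$. A periodic measure is never a point mass, so $0<w_t<1/(\pi t)$. This proves Points 1 and 2.

The assertion about $\lambda_\theta$ follows from \eqref{closure}. By \eqref{dict}, $\Gamma_t(e^{\rho+i\theta})=e^{i\psi_t(\theta)}$, and $e^{i\theta}\mapsto e^{i\psi_t(\theta)}$ is a homeomorphism of $\T$. Hence \eqref{strip} holds for all Borel sets $E\subset[0,2\pi)$ exactly when $\Gamma_t$ pushes the measure $f(\theta)\,d\theta\,d\rho$ on $\overline{\Delta_t}$ forward to the law of $uu_t$. Points 3 and 4 now follow from Proposition \ref{prop:mass}.
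\end{proof}

\subsection{The Brown measure of $hb_t$}

The proof applies without change to a Haar unitary $h$. In that case $d\nu=dx/(2\pi)$, so $I(\theta,y)=1/(2y)$ and $v_t=t/2$. Since $\varphi$ does not depend on $\theta$, we have $\re G=0$ and $\psi_t(\theta)=\theta$. We recover the annulus law of \cite{HZ}: the Brown measure of $hb_t$ has density $1/(2\pi t r^2)$ on the annulus $e^{-t/2}\le r\le e^{t/2}$.

\appendix
\section{The laws of $x_0+s_t$ and $uu_t$}

We prove Theorem \ref{thm:law} in both cases at once. The argument is essentially Biane's \cite{Biane}, together with the well-known complex Burgers equation. Let $G_t$ be defined from $\nu_t$ as $G$ was from $\nu$, and let $\Omega=\{a+iy:y>v_t(a)\}$.

\medskip\noindent\emph{Step 1: subordination.}
In the additive case, put $m_n=\tau[(x_0+s_t)^n]$. The It\^o rules give the first identity below, and the second holds for large $|z|$:
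\[
\dot m_n=\frac n2\sum_{i+j=n-2}m_im_j,\qquad G_t(z)=\sum_{n\ge0}\frac{m_n}{z^{n+1}}.
\]
In the multiplicative case, put $m_n=\overline{\tau[(uu_t)^n]}$. Then
\[
\dot m_n=-\frac n2m_n-\frac n2\sum_{j=1}^{n-1}m_jm_{n-j},\qquad G_t(z)=-\frac i2-i\sum_{n\ge1}m_ne^{inz}.
\]
In both cases, comparing coefficients shows that $\partial_tG_t=-G_t\,G_t'$ for large $\im z$. As in Lemma \ref{lem:ito}, the integrated identity extends to all of $\C^+$ by analytic continuation.

Let $z\in\Omega$. By \eqref{imG} and \eqref{sign}, the segment $z(s)=z+sG(z)$, $0\le s\le t$, lies in $\C^+$. The function $e(s)=G_s(z(s))-G(z)$ satisfies $\dot e=-G_s'(z(s))\,e$ and $e(0)=0$, so it vanishes identically. Therefore
\begin{equation}\label{sub}
G_t(H_t(z))=G(z),\qquad z\in\Omega.
\end{equation}

\medskip\noindent\emph{Step 2: $H_t$ is a homeomorphism of $\overline\Omega$ onto $\overline{\C^+}$.}
On $\overline\Omega=\{a+iy:y\ge v_t(a)\}$ we have $\int_\R|z-x|^{-2}d\nu(x)\le1/t$. By the Cauchy--Schwarz inequality, the integral in \eqref{diff} converges absolutely for $z,z'\in\overline\Omega$. So \eqref{diff} remains valid there, and $G$ is Lipschitz on $\overline\Omega$.

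Suppose that $H_t(z)=H_t(z')$ for distinct $z,z'\in\overline\Omega$. Then the integral in \eqref{diff} equals $1/t$, and
\[
\int_\R\Big|\frac1{z-x}-\frac1{\overline{z'}-x}\Big|^2d\nu(x)\le\frac1t+\frac1t-\frac2t=0.
\]
Hence $z=\overline{z'}$. Both points lie in the closed upper half plane, so $z=z'$, a contradiction. Thus $H_t$ is injective on $\overline\Omega$.

The continuous function $G$ is bounded on $\overline\Omega$. Indeed, it vanishes at infinity in the additive case, and in the multiplicative case it is periodic and tends uniformly to $-i/2$ as $y\to\infty$. So $H_t$ is proper, and $H_t(\overline\Omega)$ is closed. Since $H_t$ maps $\Omega$ into $\C^+$ and $\partial\Omega$ into $\R$, the set $H_t(\Omega)=H_t(\overline\Omega)\cap\C^+$ is closed in $\C^+$. It is also open, by the open mapping theorem, and so it equals $\C^+$.

Therefore $H_t:\overline\Omega\to\overline{\C^+}$ is a proper continuous bijection, hence a homeomorphism. Restricting it to the boundary shows that $\psi_t$ is a homeomorphism of $\R$. It is increasing because $\psi_t(a)-a$ is bounded.

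\medskip\noindent\emph{Step 3: the density.}
By \eqref{sub} and Step 2, $G_t=G\circ H_t^{-1}$ extends continuously to $\overline{\C^+}$. By \eqref{imG} applied to $\nu_t$, the function $-\frac1\pi\im G_t$ is the Poisson integral of $\nu_t$. Hence $\nu_t$ is absolutely continuous, and its density is the boundary value of this function. At $\psi_t(a)$ the boundary value is
\[
-\frac1\pi\im G(a+iv_t(a))=\frac{v_t(a)}{\pi t},
\]
because $H_t(a+iv_t(a))$ is real. This proves Theorem \ref{thm:law}. \qed

\end{document}
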